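\documentclass[leqno,a4paper,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Markov chain approximations for symmetric jump processes:
a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parindent0ex
\parskip1.4ex

\begin{abstract}
A short proof is given of the central limit theorem of Husseini and Kassmann
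for symmetric Markov chains with stable-like jumps. A single estimate for the
resolvent provides barrier functions, and the maximum principle then yields
compactness. No heat kernel bounds, hitting estimates or Harnack inequalities
are needed. One hypothesis of the theorem turns out to be superfluous, and the
chains converge to a Feller process from every starting point.
\end{abstract}

\section{Introduction}

Let $Y^n$, $n\in\N$, be symmetric continuous-time Markov chains on the lattices
$n^{-1}\Z^d$. One would like to read off from the jump rates whether these
chains have a limit. For diffusion limits this was done by Stroock and Zheng
\cite{SZ} and, with jumps of unbounded range, by Bass and Kumagai \cite{BK}.
Husseini and Kassmann \cite{HK} treat rates of order $|x-y|^{-d-\alpha}$,
$\alpha\in(0,2)$, which may vanish in some directions. Their limit is the jump
process of the regular Dirichlet form
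\begin{align}\label{eq:E}
\begin{split}
\cE(f,g)&=\frac12\iint_{x\ne y}\big(f(x)-f(y)\big)\big(g(x)-g(y)\big)k(x,y)\,dx\,dy\,,\\
D(\cE)&=\text{the closure of $C^1_c(\R^d)$ in the norm }
\big(\cE(f,f)+\norm{f}_{L^2}^2\big)^{1/2},
\end{split}
\end{align}
where the kernel $k$ is merely measurable.

The difficulty of their theorem is that the chains start from single points.
In \cite{HK} it is overcome by showing that the heat kernels are uniformly
H\"older continuous. This takes Nash inequalities, Davies' method for a
truncated chain, a perturbation series for the large jumps, hitting estimates
for the space-time process and an induction over scales. Bass, Kassmann and
Kumagai \cite{BKK} work with harmonic functions and resolvents in place of the
space-time process, but they too start from heat kernel bounds; the case of
chains is indicated in their Remark~4.2. Weidner \cite{We} replaces heat kernel
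bounds by a weak parabolic Harnack inequality and covers nonsymmetric chains as
well. Chen, Kim and Kumagai \cite{CKK} avoid regularity theory by means of Mosco
convergence and the Lyons--Zheng decomposition. They allow much more general
kernels, but need an absolutely continuous initial distribution.

In this note we prove the theorem of \cite{HK} from one estimate. Let $L^n$ be
the generator of $Y^n$, let $U^n_\lambda=(\lambda-L^n)^{-1}$, and let $\varphi$
be a Lipschitz cutoff function at scale $r$. We show that, for some $\gamma>0$,
\begin{align}\label{eq:intro}
\norm{\lambda U^n_\lambda\varphi-\varphi}_\infty\le c\,(\lambda r^\alpha)^{-\gamma}\,.
\end{align}
To see why this suffices, recall how Silvestre \cite{Si} obtains regularity for
nonlocal equations in non-divergence form. He adds a bump function to the
solution and evaluates the operator at an extremal point. For our chains this
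breaks down when $\alpha\ge1$, since $L^n\varphi$ need not stay bounded as
$n\to\infty$, however smooth $\varphi$ is. But by \eqref{eq:intro} the function
$\lambda U^n_\lambda\varphi$ is still a bump if $\lambda$ is a large multiple of
$r^{-\alpha}$, and its image under $L^n$ is automatically bounded by $\lambda$.
With this bump the maximum principle makes the resolvents equicontinuous. The
same estimate shows that their limits are resolvents of conservative Feller
processes. Weak convergence, tightness included, then follows from the textbook
theorem of Trotter and Kurtz.

We comment on what is borrowed and on what differs from earlier work.
\begin{itemize}
\item The proof of \eqref{eq:intro} uses the truncations of De Giorgi and
Stampacchia \cite{St}. For jump processes these are combined with Faber--Krahn
inequalities in \cite{GHH} and \cite{CKW}. Cutoff functions are built from
resolvents in \cite{AB}, where heat kernel bounds are the input. Our
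contribution is to prove \eqref{eq:intro} first and directly, and to use it to
make Silvestre's argument available for symmetric chains.
\item The comparison of forms \eqref{eq:comp} is Lemma~3.1 of \cite{HK}, and the
identification of the limit follows \cite{HK} and \cite{BKK}. Both are proved
below. Only textbook results are used without proof.
\item Assumption (B) of \cite{HK} is not needed, and the limit has a Feller
version for which no starting point is exceptional.
\end{itemize}

Section~\ref{sec:results} contains the assumptions and the statements.
Estimate \eqref{eq:intro} is established in Section~\ref{sec:upper} and
equicontinuity in Section~\ref{sec:osc}. Tightness and the central limit theorem
follow in Section~\ref{sec:clt}. Section~\ref{sec:approx} deals with the
approximation of a given process.

\section{Assumptions and results}\label{sec:results}

Fix $d\ge1$ and $\alpha\in(0,2)$. Put $S_n=n^{-1}\Z^d$, let $\mu^n$ give mass
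$n^{-d}$ to each point of $S_n$, and let $B^n(x,r)=\{y\in S_n:|x-y|<r\}$. For
$x\in\R^d$ the point $[x]_n\in S_n$ has coordinates $n^{-1}\lfloor nx_i\rfloor$.
By a Feller process we mean a conservative c\`adl\`ag Markov process whose
semigroup is strongly continuous on $C_0(\R^d)$, the space of continuous
functions vanishing at infinity.

\subsection{Formulation of assumptions and results}

We use the conditions of \cite{HK} on conductivity functions
$C^n\colon S_n\times S_n\to[0,\infty)$. The positive constants
$\kappa_1,\kappa_2,\kappa_3,N_0,\Theta_1$ are the same for all $n$.
\begin{itemize}
\item[(A1)] $C^n$ is symmetric and vanishes on the diagonal.
\item[(A2)] $C^n(x,y)\le\kappa_1|x-y|^{-d-\alpha}$ whenever $x\ne y$.
\item[(A3)] To each pair $(x,y)$ of distinct points of $S_n$ one can assign a
chain $x=z_0,z_1,\dots,z_l=y$ in $S_n$, $l\le N_0$, such that
\[ C^n(z_i,z_{i+1})\ge\kappa_2|x-y|^{-d-\alpha}\,,\qquad 0\le i<l\,, \]
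and no ordered pair of points is a step of more than $N_0$ of these chains.
\item[(A4)] If $x\in S_n$ and $r\ge\Theta_1/n$, then
\[ \mu^n\big(\{z\in B^n(x,r):C^n(x,z)\ge\kappa_3|x-z|^{-d-\alpha}\}\big)
\ge\tfrac56\,\mu^n\big(B^n(x,r)\big)\,. \]
\item[(A5)] The functions $k_n(x,y)=C^n([x]_n,[y]_n)$ converge to a function $k$
in $L^1(F)$ for every compact $F\subset\{(x,y)\in\R^d\times\R^d:x\ne y\}$.
\end{itemize}
Let $Y^n$ be the Markov chain which jumps from $x$ to $y$ at rate
$n^{-d}C^n(x,y)$. This is the normalization fixed by the Dirichlet form of $Y^n$
in \cite[Section~2.4]{HK}. The following three theorems contain Theorems 2.1,
2.2 and 2.3 of \cite{HK}.

\begin{theorem}\label{thm:tight}
Assume (A1)--(A4). If $x_n\in S_n$ converges in $\R^d$ and $t_0>0$, then the laws
of the chains $Y^n$ started at $x_n$ form a tight family on $D([0,t_0];\R^d)$.
\end{theorem}

The main result is the central limit theorem.

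\begin{theorem}\label{thm:clt}
Assume (A1)--(A5). There is a Feller process $\sX$ associated with the Dirichlet
form \eqref{eq:E}. Whenever $S_n\ni x_n\to x\in\R^d$ and $t_0>0$, the chain $Y^n$
started at $x_n$ converges in law in $D([0,t_0];\R^d)$ to $\sX$ started at $x$.
For any other Hunt process associated with \eqref{eq:E} the same holds for all
$x$ outside a properly exceptional set $\cN$.
\end{theorem}

As a consequence one can approximate a given process.

\begin{theorem}\label{thm:approx}
Let $k$ be measurable and symmetric, and let $k(x,y)|x-y|^{d+\alpha}$ lie between
two positive constants. For $x\in S_n$ let $Q_n(x)$ be the cube of side $1/n$
centered at $x$. Put
\[ C^n(x,y)=n^{2d}\iint_{Q_n(x)\times Q_n(y)}k(\xi,\zeta)\,d\xi\,d\zeta
\quad\text{if } |x-y|_\infty\ge2/n\,, \]
and $C^n(x,y)=0$ otherwise. Then the conclusion of Theorem~\ref{thm:clt} holds.
\end{theorem}

\subsection{Discussion of assumptions}

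From now on (A1) and (A2) are in force. The letter $c$ stands for positive
constants which depend only on $d$, $\alpha$ and the constants in (A1)--(A4).

The volume $V^n(r)=\mu^n(B^n(x,r))$ is the same for all $x\in S_n$. If $v_d$ is
the volume of the unit ball, comparison with a union of lattice cubes gives
\begin{align}\label{eq:vol}
v_d\,(r-\sqrt d/n)_+^d\le V^n(r)\le v_d\,(r+\sqrt d/n)^d\,.
\end{align}
Thus $V^n(r)\le cr^d$ for $r\ge1/n$. Since $V^n(r)\ge n^{-d}$, we also have
$V^n(r)\ge c^{-1}r^d$ for all $r>0$. By (A2) the integral of $C^n(x,\cdot)$ over
$\{s\le|x-y|<2s\}$ is at most $cs^{-\alpha}$; note that this set is empty if
$2s\le1/n$. Summing over $s=2^jr$, $j\in\Z$, we get
\begin{align}\label{eq:tail}
\int\Big(1\wedge\frac{|x-y|^2}{r^2}\Big)C^n(x,y)\,\mu^n(dy)\le c\,r^{-\alpha}
\qquad\text{for all }x\in S_n,\ r>0\,.
\end{align}

Assumption (A4) enters only through the next lemma, which says that the jump
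measures of nearby points overlap. Put $\Theta=\max\{1,\Theta_1\}$.

\begin{lemma}\label{lem:overlap}
Assume (A4). There is $K=K(d)\ge4$ such that for $r\ge\Theta/n$, $x_0\in S_n$
and $x,y\in B^n(x_0,2r)$
\[ \int_{B^n(x_0,Kr)}C^n(x,z)\wedge C^n(y,z)\,\mu^n(dz)\ge c^{-1}r^{-\alpha}\,. \]
\end{lemma}

\begin{proof}
Write $s=(K-2)r$. By \eqref{eq:vol} we can fix $K$ such that
$V^n(Kr)\le\frac43V^n(s)$ for all $r\ge1/n$. Assumption (A4) provides subsets of
$B^n(x,s)$ and of $B^n(y,s)$, each of measure at least $\frac56V^n(s)$. Both lie
in $B^n(x_0,Kr)$, so their intersection has measure at least $\frac13V^n(s)$. On
the intersection both conductivities are at least $\kappa_3s^{-d-\alpha}$.
\end{proof}

\subsection{Further definitions and notation}

For functions on $S_n$, the norms $\norm{\cdot}_p$ and the scalar product
$(\cdot,\cdot)_n$ refer to $\mu^n$. The generator and the Dirichlet form of
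$Y^n$ are
\begin{align*}
L^nu(x)&=\int\big(u(y)-u(x)\big)C^n(x,y)\,\mu^n(dy)\,,\\
\cE^n(u,v)&=\frac12\iint\big(u(x)-u(y)\big)\big(v(x)-v(y)\big)C^n(x,y)\,\mu^n(dx)\,\mu^n(dy)\,.
\end{align*}
We write $\cE^n_\alpha$ for the form with $|x-y|^{-d-\alpha}$, $x\ne y$, in place
of $C^n(x,y)$. For fixed $n$ the operator $L^n$ is bounded on $L^2(\mu^n)$ and on
$L^\infty(\mu^n)$, and $\cE^n(u,v)=-(L^nu,v)_n$ for $u,v\in L^2(\mu^n)$. Let
$U^n_\lambda=(\lambda-L^n)^{-1}$, $\lambda>0$. Then $\lambda U^n_\lambda$ is a
positivity-preserving contraction on both spaces.

Functions on $\R^d$ are restricted to $S_n$ without change of notation. Given
$u_n\colon S_n\to\R$ and $u\in C_0(\R^d)$, we say that $u_n\to u$
\emph{uniformly} if $\sup_{S_n}|u_n-u|\to0$. Equivalently, the step functions
$u_n([\,\cdot\,]_n)$ converge to $u$ uniformly on $\R^d$. Our cutoff functions
are
\[ \varphi_{x_0,r}(x)=1\wedge\big(2-|x-x_0|/r\big)_+\,. \]

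\section{Upper bounds for the resolvent}\label{sec:upper}

In this section we prove \eqref{eq:intro} and construct the barriers. We begin
with a Faber--Krahn inequality. The way it is derived from \eqref{eq:comp} is
well known, compare \cite[Section~6]{DPV}.

\begin{lemma}\label{lem:FK}
Assume (A3). Every $v\in L^2(\mu^n)$ satisfies
\begin{align}\label{eq:comp}
\cE^n_\alpha(v,v)\le c\,\cE^n(v,v)\,.
\end{align}
If $v$ vanishes outside a finite set $A$, then
\begin{align}\label{eq:FK}
\norm{v}_2^2\le c\,\mu^n(A)^{\alpha/d}\,\cE^n(v,v)\,.
\end{align}
\end{lemma}

\begin{proof}
Along the chain from $x$ to $y$, the Cauchy--Schwarz inequality gives
\[ \frac{(v(x)-v(y))^2}{|x-y|^{d+\alpha}}\le\frac{N_0}{\kappa_2}
\sum_{i<l}\big(v(z_i)-v(z_{i+1})\big)^2C^n(z_i,z_{i+1})\,. \]
When we sum over $(x,y)$, each step occurs at most $N_0^2$ times. This proves
\eqref{eq:comp}. Now let $A\neq\emptyset$ and take $s=c\,\mu^n(A)^{1/d}$ with $c$
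so large that $V^n(s)\ge2\mu^n(A)$. Then $B^n(x,s)\setminus A$ has measure at
least $\mu^n(A)$, and \eqref{eq:FK} follows from
\[ \cE^n_\alpha(v,v)\ge\int_Av(x)^2\int_{B^n(x,s)\setminus A}
\frac{\mu^n(dy)}{|x-y|^{d+\alpha}}\,\mu^n(dx)
\ge\mu^n(A)\,s^{-d-\alpha}\norm{v}_2^2\,.\qedhere \]
\end{proof}

\begin{proposition}\label{prop:key}
Assume (A3) and put $\gamma=\alpha/(2d+2\alpha)$. Let $r\ge1/n$ and $x_0\in S_n$.
Suppose that $f\colon S_n\to\R$ vanishes outside $B^n(x_0,2r)$ and that
$|f(x)-f(y)|\le1\wedge(|x-y|/r)$ for all $x,y$. Then
\[ \norm{\lambda U^n_\lambda f-f}_\infty\le c\,(\lambda r^\alpha)^{-\gamma}
\qquad\text{for all }\lambda>0\,. \]
\end{proposition}

\begin{proof}
If $v$ vanishes outside a finite set $A$, only pairs with a point in $A$
contribute to $\cE^n(f,v)$. Hence, by Cauchy--Schwarz and \eqref{eq:tail},
\begin{align}\label{eq:CS}
\cE^n(f,v)^2\le c\,r^{-\alpha}\mu^n(A)\,\cE^n(v,v)\,.
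\end{align}
In particular $\cE^n(f,f)\le cr^{d-\alpha}$. The function
$w=\lambda U^n_\lambda f-f\in L^2(\mu^n)$ solves $(\lambda-L^n)w=L^nf$, that is,
\begin{align}\label{eq:w}
\lambda(w,v)_n+\cE^n(w,v)=-\cE^n(f,v)\qquad\text{for all }v\in L^2(\mu^n)\,.
\end{align}
We use two test functions. The choice $v=w$ gives
\begin{align}\label{eq:L2}
\lambda\norm{w}_2^2=-\cE^n(f,w)-\cE^n(w,w)\le\tfrac14\cE^n(f,f)\le c\,r^{d-\alpha}\,.
\end{align}
Next let $v=(w-t)_+$ with $t>0$. Then $(w,v)_n\ge0$ and
$\cE^n(w,v)\ge\cE^n(v,v)$, so \eqref{eq:w} and \eqref{eq:CS} give
$\cE^n(v,v)\le cr^{-\alpha}\mu^n(w>t)$. By \eqref{eq:FK},
\begin{align}\label{eq:level}
\norm{(w-t)_+}_2^2\le c\,r^{-\alpha}\mu^n(w>t)^{1+\alpha/d}\,.
\end{align}

It remains to choose the level $t$. Let $M=\norm{w}_\infty$, which we may assume
to be positive. Since $w$ vanishes at infinity, we have $M=\max w$ after
replacing $f$ by $-f$ if necessary. For $j\ge1$ put
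$a_j=\mu^n\big(w>(1-2^{-j})M\big)$. As $a_j\ge n^{-d}$, the sequence
$4^ja_j^{\alpha/d}$ tends to infinity. Fix an index $j$ at which it is smallest.
Comparing with the indices $j+1$ and $1$ we find
\[ a_j\le4^{d/\alpha}a_{j+1}\,,\qquad 4^ja_j^{\alpha/d}\le4a_1^{\alpha/d}\,. \]
For $t=(1-2^{-j})M$ the left-hand side of \eqref{eq:level} is at least
$4^{-j-1}M^2a_{j+1}$. Therefore
\[ M^2\le c\,r^{-\alpha}\,\frac{a_j}{a_{j+1}}\,4^ja_j^{\alpha/d}
\le c\,r^{-\alpha}a_1^{\alpha/d}\,. \]
Finally $a_1\le4M^{-2}\norm{w}_2^2\le cM^{-2}\lambda^{-1}r^{d-\alpha}$ by
\eqref{eq:L2}. Thus $M^{2+2\alpha/d}\le c(\lambda r^\alpha)^{-\alpha/d}$, which
is the assertion.
\end{proof}

\begin{corollary}\label{cor:three}
Assume (A3).
\begin{itemize}
\item[(i)] For $x_0\in S_n$ and $r\ge1/n$ there is $b\colon S_n\to[-1,2]$ with
\[ b\ge1\text{ on }B^n(x_0,r)\,,\qquad b\le0\text{ outside }B^n(x_0,2r)\,,\qquad
\norm{L^nb}_\infty\le c\,r^{-\alpha}\,. \]
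\item[(ii)] If $f\in C_0(\R^d)$, then
$\sup_n\norm{\lambda U^n_\lambda f-f}_\infty\to0$ as $\lambda\to\infty$.
\item[(iii)] If $f\in C_0(\R^d)$ and $\lambda>0$, then $U^n_\lambda f(x)\to0$ as
$|x|\to\infty$, uniformly in $n$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Let $\varphi=\varphi_{x_0,r}$. Take $\lambda=cr^{-\alpha}$ with $c$ so large
that $\psi=\lambda U^n_\lambda\varphi$ satisfies
$\norm{\psi-\varphi}_\infty\le\frac13$. We have $0\le\psi\le1$ and
$L^n\psi=\lambda(\psi-\varphi)$. Put $b=3\psi-1$.

In (ii) and (iii) we may assume $f\in C^1_c(\R^d)$, because the operators
$\lambda U^n_\lambda$ are contractions. Then Proposition~\ref{prop:key} applies
to a multiple of $f$, with $x_0=0$ and a fixed $r\ge1$. This gives (ii). For all
large $r$ we have $|f|\le\norm{f}_\infty\varphi_{0,r}$. Hence, for $|x|\ge2r$,
\[ |\lambda U^n_\lambda f(x)|\le\norm{f}_\infty\,\lambda U^n_\lambda\varphi_{0,r}(x)
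\le c\,\norm{f}_\infty(\lambda r^\alpha)^{-\gamma}\,, \]
which gives (iii).
\end{proof}

\section{Oscillation estimates and the regularity of the resolvent}\label{sec:osc}

We now use the barrier $b$ in the manner of \cite{Si}, touching a function from
above and from below at the same time. The jumps which the two contact points
have in common control the oscillation $\osc_Bu=\max_Bu-\min_Bu$.

\begin{proposition}\label{prop:osc}
Assume (A3) and (A4). There is $\theta\in(0,1)$, depending only on $d$, $\alpha$
and the constants in (A1)--(A4), such that for all bounded $u\colon S_n\to\R$,
$x_0\in S_n$, $r\ge\Theta/n$ and $R\ge Kr$
\[ \osc_{B^n(x_0,r)}u\le\theta\osc_{B^n(x_0,R)}u
+r^\alpha\norm{L^nu}_\infty+(r/R)^\alpha\norm{u}_\infty\,. \]
\end{proposition}

\begin{proof}
Write $B_s=B^n(x_0,s)$, $\omega(s)=\osc_{B_s}u$ and
$\delta=\omega(R)-\omega(r)\ge0$. With $b$ from Corollary~\ref{cor:three}(i) put
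\[ p=u+\delta b\,,\qquad q=u-\delta b\,. \]
Both functions are bounded by $5\norm{u}_\infty$. We have
\[ \max_{B_r}p\ge\max_{B_r}u+\delta\ge\max_{B_R}u\,, \]
whereas $p\le u$ outside $B_{2r}$. So the maximum of $p$ over the finite set
$B_R$ is attained at a point $x\in B_{2r}$, and $p(x)\ge\max_{B_r}u+\delta$. In
the same way the minimum of $q$ over $B_R$ is attained at a point $y\in B_{2r}$,
and $q(y)\le\min_{B_r}u-\delta$. Consider
\[ L^nq(y)-L^np(x)=\int\Big(\big[p(x)-p(z)\big]C^n(x,z)
+\big[q(z)-q(y)\big]C^n(y,z)\Big)\,\mu^n(dz)\,. \]
The left-hand side is at most $2\norm{L^nu}_\infty+c\,\delta r^{-\alpha}$. For
$z\in B_R$ both square brackets are nonnegative, and their sum is
\[ p(x)-q(y)-2\delta b(z)\ge\omega(r)-2\delta\,. \]
By Lemma~\ref{lem:overlap} the integral over $B_R$ is therefore at least
$c^{-1}r^{-\alpha}(\omega(r)-2\delta)_+$. Points outside $B_R$ have distance at
least $R/2$ from $x$ and from $y$. By \eqref{eq:tail} they contribute at least
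$-cR^{-\alpha}\norm{u}_\infty$. Altogether
\[ \omega(r)\le c\,\Big(\omega(R)-\omega(r)+r^\alpha\norm{L^nu}_\infty
+(r/R)^\alpha\norm{u}_\infty\Big)\,. \]
As in Widman's hole-filling trick \cite{Wi}, add $c\,\omega(r)$ to both sides and
divide by $1+c$. This gives the assertion with $\theta=c/(1+c)$.
\end{proof}

Since $\theta$ does not depend on $R/r$, equicontinuity follows without an
induction over scales.

\begin{theorem}\label{thm:compact}
Assume (A3) and (A4), and let $f\in C_0(\R^d)$, $\lambda>0$. Every subsequence of
$(U^n_\lambda f)_n$ has a further subsequence which converges uniformly to a
function in $C_0(\R^d)$.
\end{theorem}

\begin{proof}
The functions $u_n=U^n_\lambda f$ and $L^nu_n=\lambda u_n-f$ are bounded
uniformly in $n$. Hence
\[ \Omega(r)=\limsup_{n\to\infty}\ \sup_{x_0\in S_n}\ \osc_{B^n(x_0,r)}u_n \]
is a bounded nondecreasing function. In Proposition~\ref{prop:osc} let first
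$n\to\infty$ and then $r\to0$. This gives $\Omega(0+)\le\theta\,\Omega(R)$ for
every $R>0$. Thus $\Omega(0+)\le\theta\,\Omega(0+)$, and so $\Omega(0+)=0$.

We conclude as in the Arzel\`a--Ascoli theorem. Choose a subsequence along which
the step functions $u_n([\,\cdot\,]_n)$ converge at all rational points. Because
$\Omega(0+)=0$, they converge locally uniformly to a continuous function. By
Corollary~\ref{cor:three}(iii) the limit vanishes at infinity and the
convergence is uniform.
\end{proof}

\section{The central limit theorem}\label{sec:clt}

In this section we prove Theorems~\ref{thm:tight} and~\ref{thm:clt}. The first of
them is contained in the following statement.

\begin{theorem}\label{thm:sub}
Assume (A1)--(A4). For every subsequence of $\N$ there are a further subsequence
and a Feller process $\sX$, with resolvent $(U_\lambda)$, such that along the
further subsequence:
\begin{enumerate}
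\item $U^n_\lambda f\to U_\lambda f$ uniformly for all $f\in C_0(\R^d)$ and
$\lambda>0$.
\item If $S_n\ni x_n\to x$ and $t_0>0$, then $Y^n$ started at $x_n$ converges in
law in $D([0,t_0];\R^d)$ to $\sX$ started at $x$.
\end{enumerate}
\end{theorem}

The proof uses two classical facts. The first is the Hille--Yosida theorem
\cite[Sections III.5--III.6]{RW}. The second is the theorem of Trotter and Kurtz
\cite[Chapter~1, Theorem~6.1, and Chapter~4, Theorem~2.11]{EK}.

\begin{theorem}\label{thm:classical}
(a) Let $(U_\lambda)_{\lambda>0}$ be positivity-preserving linear operators on
$C_0(\R^d)$ such that $U_\lambda-U_\nu=(\nu-\lambda)U_\lambda U_\nu$,
$\norm{\lambda U_\lambda}\le1$, and $\lambda U_\lambda f\to f$ as
$\lambda\to\infty$ for every $f$. Then
$U_\lambda=\int_0^\infty e^{-\lambda t}P_t\,dt$ for a unique strongly continuous
semigroup $(P_t)$ on $C_0(\R^d)$ given by sub-Markov kernels.

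(b) Let $\sX$ be a Feller process with generator $L$ on $C_0(\R^d)$, and let
$Y^n$ be Markov chains on $S_n$ with bounded generators $L^n$. Suppose that for
every $u\in D(L)$ there are bounded $u_n\colon S_n\to\R$ with $u_n\to u$ and
$L^nu_n\to Lu$ uniformly. If $S_n\ni x_n\to x$, then $Y^n$ started at $x_n$
converges in law in $D([0,\infty);\R^d)$ to $\sX$ started at $x$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sub} and Theorem~\ref{thm:tight}]
By Theorem~\ref{thm:compact} and a diagonal argument there is a subsequence along
which $U^n_\lambda f$ has a uniform limit $U_\lambda f\in C_0(\R^d)$ for all
rational $\lambda>0$ and all $f$ in a countable dense subset of $C_0(\R^d)$. The
convergence extends to all $\lambda$ and $f$, because
$\norm{U^n_\lambda}\le\lambda^{-1}$ and
$\norm{U^n_\lambda-U^n_\nu}\le|\lambda^{-1}-\nu^{-1}|$. Positivity, the norm
bound and the resolvent equation pass to the limit, and $\lambda U_\lambda f\to f$
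by Corollary~\ref{cor:three}(ii). So Theorem~\ref{thm:classical}(a) provides a
semigroup $(P_t)$. By Proposition~\ref{prop:key}, for $r>1+|x|$,
\[ \int_0^\infty e^{-t}P_t(x,\R^d)\,dt\ge U_1\varphi_{0,r}(x)
\ge1-c\,r^{-\alpha\gamma}\,. \]
Letting $r\to\infty$ we see that the nonincreasing function
$t\mapsto P_t(x,\R^d)$ equals $1$. Hence $(P_t)$ is the semigroup of a Feller
process $\sX$.

Every $u$ in the domain of its generator $L$ has the form $u=U_1f$. The functions
$u_n=U^n_1f$ satisfy $u_n\to u$ and $L^nu_n=u_n-f\to u-f=Lu$ uniformly. Thus
Theorem~\ref{thm:classical}(b) gives convergence in $D([0,\infty);\R^d)$. A
Feller process is almost surely continuous at the fixed time $t_0$, so we also
have convergence in $D([0,t_0];\R^d)$, see \cite[Section~16]{Bi}. This proves
Theorem~\ref{thm:sub}. In particular the laws in Theorem~\ref{thm:tight} are
relatively compact, and they are tight by Prokhorov's theorem.
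\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
By (A1), (A2) and (A5), the kernel $k$ is symmetric and at most
$\kappa_1|x-y|^{-d-\alpha}$ almost everywhere. We work along a subsequence as in
Theorem~\ref{thm:sub}. Fix $\lambda>0$ and $f\in C^1_c(\R^d)$, and put
$u_n=U^n_\lambda f$, $u=U_\lambda f$. Then
\begin{align}\label{eq:res}
\lambda(u_n,g)_n+\cE^n(u_n,g)=(f,g)_n\qquad\text{for all }g\in L^2(\mu^n)\,.
\end{align}

{\bf Step 1:} $u\in D(\cE)$.

The choice $g=u_n$ shows that $\norm{u_n}_2$ and $\cE^n(u_n,u_n)$ are bounded in
$n$. By \eqref{eq:comp} so is $\cE^n_\alpha(u_n,u_n)$. Write these sums as
integrals of step functions and apply Fatou's lemma. It follows that
\[ \int u^2\,dx+\iint\frac{(u(x)-u(y))^2}{|x-y|^{d+\alpha}}\,dx\,dy<\infty\,, \]
that is, $u\in H^{\alpha/2}(\R^d)$. Now $C^1_c(\R^d)$ is dense in
$H^{\alpha/2}(\R^d)$, and the norm of this space dominates the norm in
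\eqref{eq:E}. Hence $u\in D(\cE)$.

{\bf Step 2:} $\cE^n(u_n,g)\to\cE(u,g)$ for $g\in C^1_c(\R^d)$.

We have
\[ \cE^n(u_n,g)=\frac12\iint\big(u_n([x]_n)-u_n([y]_n)\big)
\big(g([x]_n)-g([y]_n)\big)k_n(x,y)\,dx\,dy\,. \]
Let $F_\eps=\{(x,y):|x|,|y|\le1/\eps,\ |x-y|\ge\eps\}$. The first two factors
converge uniformly and $k_n\to k$ in $L^1(F_\eps)$. So the part of the integral
over $F_\eps$ converges to the corresponding part of $\cE(u,g)$. By Step~1 the
latter tends to $\cE(u,g)$ as $\eps\to0$.

Let $\eps$ be small and $n>\sqrt d/\eps$. A pair $(x,y)\notin F_\eps$ contributes
only if one of the points $[x]_n$, $[y]_n$ lies in $\supp g$. In that case their
distance is less than $2\eps$ or greater than $1/(2\eps)$. We apply
Cauchy--Schwarz, and then \eqref{eq:tail} with these two radii. The part of the
integral outside $F_\eps$ is thus bounded in absolute value by
\[ c_g\,\cE^n(u_n,u_n)^{1/2}\big(\eps^{2-\alpha}+\eps^\alpha\big)^{1/2}\,, \]
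where $c_g$ is independent of $n$ and $\eps$. Let $n\to\infty$ and then
$\eps\to0$.

{\bf Step 3:} Identification of $\sX$.

Passing to the limit in \eqref{eq:res} we obtain
$\lambda(u,g)_{L^2}+\cE(u,g)=(f,g)_{L^2}$ for $g\in C^1_c(\R^d)$, and by density
for $g\in D(\cE)$. Together with Step~1 this says that $U_\lambda f$ is the
continuous version of $G_\lambda f$, where $(G_\lambda)$ is the $L^2$-resolvent
of \eqref{eq:E}. Since $C^1_c(\R^d)$ is dense in $C_0(\R^d)$, the process $\sX$
is the same for all subsequences. So the whole sequence converges to $\sX$, from
every starting point. By uniqueness of Laplace transforms, $(P_t)$ agrees with
the $L^2$-semigroup of \eqref{eq:E}. Hence $\sX$ is a symmetric Hunt process
associated with this form.

The last assertion holds because two Hunt processes with the same regular
Dirichlet form have the same transition function outside a common properly
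exceptional set \cite[Theorem~4.2.8]{FOT}.
\end{proof}

{\bf Remark:} The Hunt process is often given together with a properly
exceptional set outside of which its transition function $(P'_t)$ has densities.
This set can serve as $\cN$. Indeed, let $x$ lie outside it and let
$f\in C_c(\R^d)$. Since $P'_tf=P_tf$ almost everywhere, we have
$P'_{s+t}f(x)=P'_sP_tf(x)$ for $s>0$. Letting $s\to0$ gives $P'_tf(x)=P_tf(x)$.

\section{Approximation of a given jump process}\label{sec:approx}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
We verify (A1)--(A5). Condition (A1) is clear. If $|x-y|_\infty\ge2/n$ and
$(\xi,\zeta)\in Q_n(x)\times Q_n(y)$, then
$\frac12|x-y|_\infty\le|\xi-\zeta|_\infty\le\frac32|x-y|_\infty$. For such pairs
$C^n(x,y)$ is therefore comparable to $|x-y|^{-d-\alpha}$, uniformly in $n$. This
gives (A2). It also gives (A4) for large $\Theta_1$, since for each $x$ only
$3^d$ points $y$ are excluded.

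In (A3) take the chain $x,y$ if $|x-y|_\infty\ge2/n$, and the chain
$x,\,x+3e_1/n,\,y$ otherwise, where $e_1=(1,0,\dots,0)$. Both steps of the second
chain have $|\cdot|_\infty$-length between $2/n$ and $4/n$. Each ordered pair is
a step of at most $3^d+1$ chains.

Finally, for $x\ne y$ and large $n$, the number $k_n(x,y)$ is the mean of $k$
over a cube of side $1/n$ which lies in the cube of side $3/n$ centered at
$(x,y)$. By Lebesgue's differentiation theorem $k_n\to k$ almost everywhere. On
compact sets off the diagonal the convergence is bounded, and (A5) follows.
\end{proof}

\end{document}
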